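\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{TheoremA}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\title[Optimal conditions in 1D Mott variable-range hopping]{Optimal conditions for the Einstein relation and linear response in one-dimensional Mott variable-range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

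\begin{document}

\begin{abstract}
We study the one-dimensional Mott random walk in a stationary ergodic environment, under a field of intensity $\la$. Faggionato, Gantert and Salvi obtained the Einstein relation and the linear response of the steady state when the gaps $Z_k$ between neighbouring points are bounded away from zero and $\E[e^{pZ_0}]<\infty$ for some $p>2$. We prove the Einstein relation with no exponential moment, for a class of environments that contains theirs and all renewal processes with finite mean. For an arbitrary ergodic environment we show that the mobility never exceeds the diffusivity, we give an explicit necessary and sufficient condition for equality, and we show that equality can fail. Linear response on the whole of $H_{-1}$ holds already for $p=2$. For renewal processes it holds if and only if $\la\,\E[e^{2(1-\la)Z_0}]$ stays bounded as $\la\downarrow0$. The proofs rest on an exact solution of the model without energy marks and on a pointwise comparison with it.

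\medskip
\noindent\emph{MSC 2020}: 60K37, 60J27, 60G55, 82D30.

\smallskip
\noindent\emph{Keywords}: Mott random walk, resistor network, steady state, linear response, Einstein relation.
\end{abstract}

\maketitle

\section{Introduction}

In a strongly disordered solid the conduction electrons are localized near impurities, and they carry current by tunnelling from one impurity to another. At low carrier density one models this by a random walk on a random set of points $\{x_k\}$ with energy marks $\{E_k\}$, see \cite{AHL}. The walk can jump between any two points, at a rate that decays exponentially with their distance. A field of intensity $\la$ gives it an asymptotic velocity $v(\la)$. The Einstein relation predicts that the mobility $v'(0)$ equals the diffusion coefficient $D$ at zero field. It is the step that turns estimates on $D$ into statements about conduction.

In dimension one the obstacles to transport are the large gaps $Z_k=x_{k+1}-x_k$. Caputo and Faggionato \cite{CF} proved an invariance principle and found that, for renewal processes, the threshold for $D>0$ is $\E[e^{Z_0}]<\infty$. Scaling limits in the subdiffusive regime, also with a weak field, are given in \cite{CFJ}. Faggionato, Gantert and Salvi considered a fixed field under the hard-core condition $Z_0\geq d>0$. In \cite{FGS1} they constructed the steady state of the environment seen from the walker, by truncating the jumps and using the regeneration method of \cite{CP}. In \cite{FGS2} they proved the Einstein relation and the linear response of this steady state, assuming in addition that
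\begin{equation}\label{old}
\E[e^{pZ_0}]<\infty\quad\text{for some }p>2 .
\end{equation}
As far as we know, these are the best results available for the model. They leave out part of the diffusive regime and all of the subdiffusive one. They also leave out the Poisson process, which has no hard core.

For other reversible models, a weak form of the Einstein relation goes back to \cite{LR}. The full relation is proved under ellipticity and independence assumptions in \cite{GMP,GGN}, linear response is studied in \cite{GGN,MP}, and a rate of convergence is obtained in \cite{BX}. Closer to our approach are the papers of Lam and Depauw \cite{LD} and of Faggionato and Salvi \cite{FS} on nearest-neighbour walks on $\Z$. There the velocity is given by an explicit series, to which ergodic theorems can be applied.

This paper determines which hypotheses the two results of \cite{FGS2} really need. We replace the hard core by a weak non-clustering condition (B), which every renewal process satisfies. Under (B) the Einstein relation holds with no exponential moment. Without (B) it may fail, even when all exponential moments are finite, because a dense cluster placed before a long gap acts as a trap. We characterize the ergodic environments in which it holds by an explicit condition on the points alone. Linear response behaves differently. It holds on all of $H_{-1}$ at the endpoint $p=2$ of \eqref{old}, and the exponent $2$ cannot be lowered. For example, on a Poisson process of intensity $\varrho$ the Einstein relation holds for every $\varrho>0$, the walk is diffusive exactly when $\varrho>1$, and every $f\in H_{-1}$ has a linear response exactly when $\varrho\geq2$.

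We use neither truncation nor regeneration. We write the invariant density as the voltage produced by a unit current sent from $-\infty$ to $+\infty$. Since $\frac12e^{-|x|}$ is the Green function of $1-d^2/dx^2$, this voltage can be computed exactly when there are no energy marks, in spite of the long jumps. By looking at the current through level sets we then show that the marks change the voltage by at most a constant factor, uniformly in the field and in the environment. It follows that $\la$ times the voltage converges almost surely, and all the questions above become questions of uniform integrability. The method is specific to dimension one.

\medskip
\noindent{\bf Outline of the paper}: Section~\ref{sec:model} contains the definitions and the four main theorems. Theorem~\ref{thm:density} is proved in Section~\ref{sec:density}, except for Proposition~\ref{prop:volt}, which occupies Section~\ref{sec:volt}. Theorems~\ref{thm:cont}, \ref{thm:lr} and \ref{thm:er} are proved in Sections~\ref{sec:cont}, \ref{sec:lr} and \ref{sec:er}. Appendix~\ref{app} contains the ergodic theorems that we use.

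\section{Models and main results}\label{sec:model}

An environment is a sequence $\om=(Z_k,E_k)_{k\in\Z}$ in $\Omega=((0,\infty)\times\R)^{\Z}$. Its shifts are $\tau_l\om=(Z_{k+l},E_{k+l})_{k\in\Z}$, and its points are defined by $x_0=0$ and $x_{k+1}=x_k+Z_k$. Throughout the paper the law $\P$ of $\om$ satisfies:
\begin{itemize}
\item[(A1)] $\P$ is invariant and ergodic under $\tau_1$;
\item[(A2)] $m:=\E[Z_0]<\infty$.
\end{itemize}
The next condition is assumed only where we say so:
\begin{itemize}
\item[(B)] there are $d,\delta>0$ such that $\P(Z_0\geq d\mid Z_k,\ k\neq0)\geq\delta$ a.s.
\end{itemize}
The hard-core condition of \cite{FGS1,FGS2} is the case $\delta=1$. Any i.i.d.\ sequence of gaps satisfies (B).

Let $u:\R^2\to\R$ be bounded, measurable and symmetric, and put $K=e^{\|u\|_\infty}$. For $\la\in[0,1)$, the \emph{Mott random walk} $(\bbY_t)_{t\geq0}$ starts at $0$ and jumps from $x_i$ to $x_k\neq x_i$ at rate
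\[
r^\la_{i,k}=\exp\{-|x_i-x_k|+\la(x_k-x_i)+u(E_i,E_k)\}.
\]
Its jump chain is $(Y_n)_{n\geq0}$. We write $\bbY_t=x_{\bbX_t}$, $Y_n=x_{X_n}$ and $\om_n=\tau_{X_n}\om$. With $r^\la_{i,i}=0$, set
\[
\pi^\la=\sum_kr^\la_{0,k},\qquad \pi=\pi^0,\qquad p_{0,k}=r^0_{0,k}/\pi,\qquad \varphi=\sum_kp_{0,k}x_k .
\]
A \emph{steady state} $\Q_\la$ is an invariant probability for $(\om_n)$ that is absolutely continuous with respect to $\P$. If $\E[\pi]<\infty$, which is the case under (B), then $\Q_0=\pi\P/\E[\pi]$.

The following explicit quantities depend only on the points:
\[
F_\la(t)=\sum_je^{-|x_j-t|+\la x_j},\qquad \sigma_\la=F_\la(0)\geq1,\qquad R_\la(s,t)=2\int_s^t\frac{dy}{F_\la(y)^2}.
\]
We put $\eta_\la=R_\la(0,Z_0)$ and, for $\la>0$, $\hat q_\la=R_\la(0,\infty)$. By Lemma~\ref{lem:exact} below,
\begin{equation}\label{explicit}
\eta_\la=\frac{(1-e^{-2Z_0})\,e^{(1-\la)Z_0}}{\sigma_\la\cdot(\sigma_\la\circ\tau_1)},\qquad
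\hat q_\la=\sum_{k\geq0}e^{-2\la x_k}\,\eta_\la\circ\tau_k .
\end{equation}
The first theorem is the basis of the other three. We use the convention $1/\infty=0$.

\begin{TheoremA}\label{thm:density}
There are measurable functions $q_\la:\Omega\to(0,\infty)$, $\la\in(0,1)$, a.s.\ continuous in $\la$, and a constant $\cR\in(0,\infty]$, with the following properties.
\begin{itemize}
\item[(i)] If $u\equiv0$, then $q_\la=\hat q_\la$ and $\cR=\E[\eta_0]$. In general, with $C=18K^5$,
\[
C^{-1}\hat q_\la\leq q_\la\leq C\hat q_\la\quad\text{a.s.},\qquad C^{-1}\E[\eta_0]\leq\cR\leq C\,\E[\eta_0].
\]
\item[(ii)] Almost surely, $\la q_\la\to\alpha:=\cR/(2m)$ as $\la\downarrow0$.
\item[(iii)] For $\la\in(0,1)$ the walk does not explode, and a.s.
\[
v_{\bbY}(\la):=\lim_{t\to\infty}\frac{\bbY_t}{t}=\frac{m}{\E[q_\la]},\qquad
v_Y(\la):=\lim_{n\to\infty}\frac{Y_n}{n}=\frac{m}{\E[\pi^\la q_\la]}.
\]
A steady state exists if and only if $\E[\pi^\la q_\la]<\infty$. It is then unique and given by $\Q_\la=\pi^\la q_\la\P/\E[\pi^\la q_\la]$.
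\item[(iv)] For $\la=0$ the walk does not explode. Under the annealed law and diffusive scaling, $(\bbY_t)$ and $(Y_n)$ converge to Brownian motions with variances
\[
D_{\bbY}=2m^2/\cR\qquad\text{and}\qquad D_Y=D_{\bbY}/\E[\pi].
\]
\end{itemize}
\end{TheoremA}

In accordance with (iv) we put $v_{\bbY}(0)=v_Y(0)=0$. The convergence in (iv) is proved in \cite{CF} for independent marks and $\E[\pi]<\infty$. What matters here is that the same constant $\cR$ appears in (ii) and in (iv).

The second theorem deals with positivity and continuity. In \cite{FGS2}, boundedness and weak continuity of the density in $L^p$, and continuity of the velocities, were obtained for $p\geq2$.

\begin{TheoremA}\label{thm:cont}
Assume {\rm(B)}, and let $\Lambda=\{\la\in(0,1):\E[e^{(1-\la)Z_0}]<\infty\}$.
\begin{itemize}
\item[(i)] Both velocities are positive and continuous on $\Lambda$, and $v_{\bbY}$ vanishes outside $\Lambda$. Each of $D_{\bbY}$, $D_Y$ is positive if and only if $\E[e^{Z_0}]<\infty$. In that case both velocities are continuous on $[0,1)$.
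\item[(ii)] If $\E[e^{pZ_0}]<\infty$ for some $p\geq1$, then $\la\mapsto d\Q_\la/d\Q_0$ is norm continuous from $[0,1)$ to $L^p(\Q_0)$.
\end{itemize}
\end{TheoremA}

\begin{Remark}
Example~1 in the arXiv version of \cite{FGS1} asserts that both velocities can be positive at some $\la\notin\Lambda$. By (i), this is possible only for the discrete-time walk.
\end{Remark}

To discuss linear response, assume (B). Let $M$ be the probability on $\Omega\times\Z$ given by $M[w]=\Q_0[\sum_kp_{0,k}w(\cdot,k)]$. Functions on $\Omega\times\Z$ are called \emph{forms}. The involution $\iota(\om,k)=(\tau_k\om,-k)$ preserves $M$, and a form $w$ is \emph{antisymmetric} if $w\circ\iota=-w$. Put
\[
\nabla g(\om,k)=g(\tau_k\om)-g(\om),\qquad \nabla^*w=\sum_kp_{0,k}\,(w\circ\iota-w)(\cdot,k).
\]
These operators are bounded between $L^p(\Q_0)$ and $L^p(M)$ for all $p\in[1,\infty]$. If $p'$ is the exponent conjugate to $p$, then
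\begin{equation}\label{dual}
\Q_0[g\,\nabla^*w]=M[w\,\nabla g],\qquad g\in L^p(\Q_0),\ w\in L^{p'}(M).
\end{equation}
The generator of $(\om_n)$ at $\la=0$ is $\bbL_0=-\frac12\nabla^*\nabla$. We write $H_{-1}$ for the set of $f\in L^2(\Q_0)$ such that $\Q_0[fg]^2\leq C_f\,\Q_0[-g\bbL_0g]$ for all $g\in L^2(\Q_0)$. This is the class of observables in \cite{FGS2}. By the Riesz theorem, $H_{-1}=\nabla^*L^2(M)$.

The closure of $\nabla L^2(\Q_0)$ in $L^2(M)$ is the space of \emph{potential forms}. For $f=\nabla^*w\in H_{-1}$, let $\chi^f$ be the orthogonal projection of $2w$ on this space. It is the unique potential form with $\nabla^*\chi^f=2f$. Hence it coincides with the form $\lim_{\eps\downarrow0}\nabla(\eps-\bbL_0)^{-1}f$ of \cite{KV,FGS2}.

We say that $f$ \emph{has a linear response} if, for all small $\la$, $\Q_\la$ exists and $f\in L^1(\Q_\la)$, and if $(\Q_\la[f]-\Q_0[f])/\la$ has a finite limit $\partial_{\la=0}\Q_\la[f]$ as $\la\downarrow0$.

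\begin{TheoremA}\label{thm:lr}
\begin{itemize}
\item[(i)] Assume {\rm(B)} and $\E[e^{pZ_0}]<\infty$ for some $p\in[1,2]$. Then every $f\in\nabla^*L^{p'}(M)$ has a linear response, and
\begin{equation}\label{response}
\partial_{\la=0}\Q_\la[f]=\Q_0\Big[\sum_kp_{0,k}(x_k-\varphi)\chi^f(\cdot,k)\Big].
\end{equation}
In particular, if $\E[e^{2Z_0}]<\infty$, this holds for every $f\in H_{-1}$.
\item[(ii)] Assume that the gaps are i.i.d. Then every $f\in H_{-1}$ has a linear response if and only if
\begin{equation}\label{sharp}
\limsup_{\la\downarrow0}\ \la\,\E\big[e^{2(1-\la)Z_0}\big]<\infty .
\end{equation}
In that case the response is given by \eqref{response}.
\end{itemize}
\end{TheoremA}

Formula \eqref{response} is the one found in \cite{FGS2} under \eqref{old}. For $p=1$, part (i) covers the whole diffusive regime. The observables are then the divergences of bounded forms, in analogy with \cite{MP}.

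We come to the main result. We say that a walk satisfies the \emph{Einstein relation} if its velocity and diffusion coefficient satisfy $\lim_{\la\downarrow0}v(\la)/\la=D$.

\begin{TheoremA}\label{thm:er}
\begin{itemize}
\item[(i)] For both walks, $\limsup_{\la\downarrow0}v(\la)/\la\leq D$. The Einstein relation holds for $(\bbY_t)$ if and only if
\begin{equation}\label{crit1}
\lim_{\la\downarrow0}2m\la\,\E[\hat q_\la]=\E[\eta_0],
\end{equation}
and it holds for $(Y_n)$ if and only if
\begin{equation}\label{crit2}
\lim_{\la\downarrow0}2m\la\,\E[(\sigma_\la-1)\hat q_\la]=\E[\sigma_0-1]\,\E[\eta_0].
\end{equation}
The limits are taken in $(0,\infty]$. In particular, the validity of the relation depends neither on $u$ nor on the marks.
\item[(ii)] Under {\rm(B)}, both walks satisfy the Einstein relation.
\item[(iii)] For each of the two walks there is a law $\P$ satisfying {\rm(A1)} and {\rm(A2)} such that $\E[e^{pZ_0}]<\infty$ for all $p$, $D>0$ and $v(\la)=o(\la)$. For each integer $p\geq1$ there is also one such that $\E[e^{pZ_0}]<\infty$, $D>0$ and $v(\la)=0$ for all $\la\in[0,1/(2p+1))$.
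\end{itemize}
\end{TheoremA}

\begin{Remark}
Reflecting the line preserves (A1), (A2) and (B), and changes the sign of the field and of the right side of \eqref{response}. So the derivatives in Theorem~\ref{thm:lr} and Theorem~\ref{thm:er}(ii) are two-sided if negative fields are allowed.
\end{Remark}

\begin{Remark}
Take $u\equiv0$ and Poisson points of intensity $\varrho$. By the Palm inversion formula, $\E[\eta_0]/(2m)$ is the mean of $(\sum_ye^{-|y|})^{-2}$, where $y$ runs over the stationary Poisson process. Using the Laplace transform of this sum we get
\[
\partial_{\la=0}v_{\bbY}(\la)=D_{\bbY}=\Big(\varrho\int_0^\infty s\,\exp\Big\{-2\varrho\int_0^s\frac{1-e^{-y}}{y}\,dy\Big\}\,ds\Big)^{-1}.
\]
\end{Remark}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

We work on the event of full probability where $x_k/k\to m$ as $|k|\to\infty$. On it $Z_k=o(|k|)$, and the interval $[t,t+1]$ contains $o(|t|)$ points. Consequently
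\begin{equation}\label{growth}
F_\la(t)=e^{\la t+o(|t|)}\qquad\text{as }|t|\to\infty .
\end{equation}
When $\la$ is fixed we often omit it from the notation.

\subsection{The electrical network}
For $i,j\in\Z$ and $t\in\R$, put
\[
\hat c_{i,j}=e^{-|x_i-x_j|+\la(x_i+x_j)},\qquad c_{i,j}=\hat c_{i,j}e^{u(E_i,E_j)},\qquad \mu_t(j)=\frac{e^{-|x_j-t|+\la x_j}}{F(t)} .
\]
Thus $c_{i,j}=e^{2\la x_i}r^\la_{i,j}$ for $i\neq j$, and $\mu_t$ is a probability on $\Z$. By the triangle inequality,
\begin{equation}\label{product}
F(t)^2\mu_t(i)\mu_t(j)\leq\hat c_{i,j},\qquad\text{with equality if }x_i\leq t\leq x_j .
\end{equation}
Call $h:\Z\to\R$ \emph{admissible} if $\mu_t(|h|)<\infty$ for one $t$, and hence for all $t$. By \eqref{product}, the current across the $k$-th gap,
\[
J_k(h)=\sum_{i\leq k<j}c_{i,j}(h_i-h_j),
\]
is then an absolutely convergent sum. We write $\hat J_k$ for the same sum with $\hat c$ in place of $c$. Since $J_k(h)-J_{k-1}(h)=\sum_jc_{k,j}(h_k-h_j)$, a function with constant current is harmonic. Fubini's theorem gives
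\begin{equation}\label{sbp}
\sum_{i<j}c_{i,j}(h_i-h_j)(\phi_i-\phi_j)=\sum_kJ_k(h)(\phi_k-\phi_{k+1})
\end{equation}
whenever $\sum_k|\phi_k-\phi_{k+1}|\sum_{i\leq k<j}c_{i,j}|h_i-h_j|<\infty$. Suppose that $J_k(h)=1$ for all $k$, and that $\{h>y\}$ and $\{h\geq y\}$ differ from $\{k\leq0\}$ by finite sets. Taking their indicators for $\phi$, we obtain
\begin{equation}\label{level}
\sum_{i,j:\ h_j\leq y<h_i}c_{i,j}(h_i-h_j)=\sum_{i,j:\ h_j<y\leq h_i}c_{i,j}(h_i-h_j)=1 .
\end{equation}
All terms in these sums are positive. Finally, for $x_k<t<x_{k+1}$, differentiation and \eqref{product} give
\begin{equation}\label{deriv}
\frac{d}{dt}\mu_t(h)=\sum_j\mu_t(j)\big(h_j-\mu_t(h)\big)\operatorname{sgn}(x_j-t)=-\frac{2\hat J_k(h)}{F(t)^2}.
\end{equation}

The next lemma solves the model without marks.

\begin{Lemma}\label{lem:exact}
Put $\hat H(t)=R(t,\infty)$ if $\la>0$ and $\hat H(t)=R(t,0)$ if $\la=0$. Then $\hat h_k:=\hat H(x_k)$ is admissible, $\mu_t(\hat h)=\hat H(t)$ for all $t$, and $\hat J_k(\hat h)=1$ for all $k$. Moreover, \eqref{explicit} holds.
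\end{Lemma}

\begin{proof}
In the sense of distributions, $F''=F-2\sum_je^{\la x_j}\delta_{x_j}$. Let $G=F\hat H$. Since $\hat H'=-2/F^2$, we have $G'=F'\hat H-2/F$, and so
\[
G''=F''\hat H=G-2\sum_je^{\la x_j}\hat h_j\delta_{x_j}.
\]
Fix $\la'\in(\la,1)$. By \eqref{growth}, $G(t)=O(e^{\la'|t|})$. Also $e^{\la x_j}|\hat h_j|\leq|G(x_j)|$. Therefore $\tilde G(t)=\sum_je^{-|x_j-t|+\la x_j}\hat h_j$ converges absolutely and is $o(e^{|t|})$. It solves the same equation as $G$. The difference $G-\tilde G$ is thus a combination of $e^t$ and $e^{-t}$ that is $o(e^{|t|})$, so it vanishes. This means that $\mu_t(\hat h)=\hat H(t)$, and \eqref{deriv} then gives $\hat J_k(\hat h)=1$.

On $(0,Z_0)$ we have $F''=F$, whence $(\sinh t/F(t))'=F(0)/F(t)^2$. Thus $\eta_\la=2\sinh Z_0/(F(0)F(Z_0))$. Both formulas in \eqref{explicit} now follow from $F(x_k+t)=e^{\la x_k}\,F(t)\circ\tau_k$.
\end{proof}

For $\la\in(0,1)$, call \emph{voltage} an admissible $h\geq0$ such that $J_k(h)=1$ for all $k$ and $h_k\to0$ as $k\to+\infty$. By the lemma, $\hat h$ is a voltage when $u\equiv0$.

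\begin{Proposition}\label{prop:volt}
The following holds almost surely.
\begin{itemize}
\item[(a)] For each $\la\in(0,1)$ there is exactly one voltage $h^\la$. Each $h^\la_k$ is measurable in $\om$ and continuous in $\la$, and $\hat q_\la/(18K^5)\leq h^\la_0\leq4K^3\hat q_\la$.
\item[(b)] The limit $h^0_k:=\lim_{\la\downarrow0}(h^\la_k-h^\la_0)$ exists for all $k$. In the network with $\la=0$, $h^0$ is admissible and $J_k(h^0)=1$ for all $k$. Moreover $\mu^\la_t(h^\la)-h^\la_0\to\mu^0_t(h^0)$ for all $t$.
\item[(c)] For $\la\in[0,1)$, $h=h^\la$, $s<t$ and $i,j,k\in\Z$,
\begin{gather*}
c_{i,j}|h_i-h_j|\leq1,\qquad |\mu_s(h)-\mu_t(h)|\leq4KR(s,t),\\
|h_k-\mu_{x_k}(h)|\leq8K^3e^{-2\la x_k}.
\end{gather*}
\end{itemize}
\end{Proposition}

The proof is given in Section~\ref{sec:volt}. We define $q_\la=h^\la_0$. Since $c_{i+k,j+k}=e^{2\la x_k}c_{i,j}\circ\tau_k$, uniqueness implies
\begin{equation}\label{covariance}
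h^\la_{j+k}=e^{-2\la x_k}\,h^\la_j\circ\tau_k\quad(\la>0),\qquad h^0_{j+k}=h^0_k+h^0_j\circ\tau_k .
\end{equation}

For $\xi:\Omega\to\R$, define $(S_k\xi)_{k\in\Z}$ by $S_0\xi=0$ and $S_{k+1}\xi-S_k\xi=\xi\circ\tau_k$. If $a_{i,j}=a_{0,j-i}\circ\tau_i$ for all $i,j$, then stationarity gives
\begin{equation}\label{transport}
\begin{split}
\E\Big[\sum_{k>0}a_{0,k}S_k\xi\Big]&=\E\Big[\xi\sum_{i\leq0<j}a_{i,j}\Big],\\
\E\Big[\sum_{k<0}a_{0,k}S_k\xi\Big]&=-\E\Big[\xi\sum_{i\leq0<j}a_{j,i}\Big].
\end{split}
\end{equation}
Each identity holds if $a,\xi\geq0$, or if its two sides are finite for $|a|$ and $|\xi|$.

\subsection{Proof of (i) and (ii)}
The statements about $q_\la$ in (i) follow from Proposition~\ref{prop:volt}(a).

If $\E[\eta_0]=\infty$, set $\cR=\infty$. By \eqref{explicit} and Lemma~\ref{lem:abel} applied to $\eta_\la\wedge L$, we have $\liminf_{\la\downarrow0}\la\hat q_\la\geq\E[\eta_0\wedge L]/(2m)$ for every $L$. This proves (ii) in this case.

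Let now $\E[\eta_0]<\infty$, and put $\gamma_\la=\mu^\la_0(h^\la)-\mu^\la_{Z_0}(h^\la)$. By Proposition~\ref{prop:volt}, $|\gamma_\la|\leq4K\eta_\la$ and $\gamma_\la\to\gamma_0$ as $\la\downarrow0$. We set $\cR=\E[\gamma_0]$, which equals $\E[\eta_0]$ when $u\equiv0$.

Let $\ell=\sum_j|x_j|e^{-|x_j|}$. The bound on the number of points in unit intervals gives $\ell\circ\tau_k=o(k)$. By Jensen's inequality and $\sigma_0\geq1$,
\[
\sigma_\la=\sigma_0\sum_j\mu^0_0(j)e^{\la x_j}\geq\sigma_0e^{-\la\ell}.
\]
Hence, by \eqref{explicit}, the functions $\xi_\la=\gamma_\la e^{-\la(\ell+\ell\circ\tau_1)}$ satisfy $|\xi_\la|\leq4K\eta_0$. By Proposition~\ref{prop:volt}(c), $\mu^\la_{x_k}(h^\la)\to0$ as $k\to\infty$. Telescoping and using \eqref{covariance}, we get
\[
\mu^\la_0(h^\la)=\sum_{k\geq0}e^{-2\la x_k}\gamma_\la\circ\tau_k=\sum_{k\geq0}e^{-\la y_k}\xi_\la\circ\tau_k,
\]
where $y_k=2x_k-\ell\circ\tau_k-\ell\circ\tau_{k+1}\sim2mk$. Lemma~\ref{lem:abel} yields $\la\mu_0^\la(h^\la)\to\cR/(2m)$. As $|q_\la-\mu^\la_0(h^\la)|\leq8K^3$, this proves (ii). The bounds on $\cR$ follow from the bounds on $q_\la$ and from (ii), applied both to $u$ and to the zero function. In particular $\cR>0$.

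\subsection{Proof of (iii)}
Fix $\la\in(0,1)$ and write $h=h^\la$. By \eqref{covariance},
\begin{equation}\label{flow}
(q_\la r^\la_{0,j-i})\circ\tau_i=h_ic_{i,j}\qquad(i\neq j).
\end{equation}
For $f\geq0$, stationarity and harmonicity give
\[
\E\Big[q_\la\sum_kr^\la_{0,k}f\circ\tau_k\Big]=\E\Big[f\sum_{i\neq0}h_ic_{i,0}\Big]=\E[f\pi^\la q_\la].
\]
So the $\sigma$-finite measure $\nu=\pi^\la q_\la\P$ is invariant for $(\om_n)$.

Consider triples $(\om,(X_n),(\mathsf e_n))$, where $\om$ is distributed according to $\nu$, $(X_n)$ is the walk in $\om$, and the $\mathsf e_n$, $n\geq0$, are independent exponential variables of mean one. Call $\mathbf P$ the resulting measure. It is preserved by the map $\theta$ that sends this triple to $(\om_1,(X_{n+1}-X_1),(\mathsf e_{n+1}))$.

The step $X_1$ need not be integrable, so we change coordinates. Let
\[
\xi=\Big(1+\sum_{i\leq0<j}c_{i,j}(h_i+h_j)\Big)^{-1},\qquad g=S_{X_1}\xi .
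\]
By \eqref{flow} and \eqref{transport}, $\int|g|\,d\mathbf P\leq1$ and $\int g\,d\mathbf P=\E[\xi J_0(h)]=\E[\xi]>0$. Also $\sum_{l<n}g\circ\theta^l=S_{X_n}\xi$, and $S_k\xi/x_k\to\E[\xi]/m$ as $|k|\to\infty$. The walk is irreducible on $\Z$, hence unbounded. Therefore $\sum_l|g|\circ\theta^l=\infty$ a.e., and $\theta$ is conservative (see Appendix~\ref{app}).

Ergodicity follows by the standard argument of \cite{Ko}. Let $A$ be $\theta$-invariant, and let $f(\om)$ be its probability given $\om$. By the Markov property and L\'evy's zero--one law, $f(\om_n)\to\one_A$. Conservativity then forces $f(\om_0)=\one_A=f(\om_1)$ a.e. So $f$ is $\{0,1\}$-valued and $f\circ\tau_1=f$ a.s. By (A1) it is constant.

Hopf's ratio theorem now shows that $X_n\to+\infty$ and that, for every integrable $f\geq0$,
\begin{equation}\label{hopf}
\frac1{Y_n}\sum_{l<n}f\circ\theta^l\longrightarrow\frac1m\int f\,d\mathbf P\qquad\text{a.e.}
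\end{equation}
By monotone approximation this also holds when the integral is infinite. The choice $f=1$ gives the formula for $v_Y$. The choice $f=\mathsf e_0/\pi^\la$ shows that the jump times $T_n$ of $(\bbY_t)$ satisfy $T_n/Y_n\to\E[q_\la]/m$, which excludes explosion. Using $f\circ\theta$ we get the same limit for $T_{n+1}/Y_n$. The formula for $v_{\bbY}$ follows.

Finally, let $\nu(A)<\infty$. By \eqref{hopf}, the frequency of the visits of $(\om_n)$ to $A$ tends a.s.\ to $\nu(A)/\nu(\Omega)$. Any steady state must give this mass to $A$. This proves the last two assertions of (iii).

\subsection{Proof of (iv)}
Let $\la=0$. The function $\hat h_k=-S_k\eta_0$ is decreasing, and it is unbounded in both directions. So $\phi=(1-|\hat h|/L)_+$ has finite support, and $\phi_0=1$. By Lemma~\ref{lem:exact},
\[
\sum_{i<j}c_{i,j}(\phi_i-\phi_j)^2\leq\frac KL\sum_k\hat J_k(\hat h)|\phi_k-\phi_{k+1}|=\frac{2K}L .
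\]
Letting $L\to\infty$ shows that the network is recurrent \cite[Ch.~2]{LP}. In particular there is no explosion. The transition kernel of $(\bbX_t)$ is symmetric and positive. Hence, under the annealed law, the process $(\tau_{\bbX_t}\om)$ together with the increments of $(\bbX_t)$ is stationary, reversible and ergodic. The ergodic theorem for the number of jumps gives $T_n/n\to1/\E[\pi]$. As $Y_n=\bbY_{T_n}$, it is enough to treat $(\bbY_t)$.

\smallskip
\noindent\emph{The case $\cR<\infty$.} Write $h=h^0$. By \eqref{covariance} and Proposition~\ref{prop:volt}(c), $|h_k+S_k\gamma_0|\leq16K^3$. Hence
\begin{equation}\label{slope}
h_k/k\to-\cR\qquad\text{as }|k|\to\infty,
\end{equation}
and \eqref{level} holds for every real $y$. Put $\bar h_k=\max_{j\geq k}h_j$. The intervals $I_k=[\bar h_{k+1},\bar h_k)$ partition $\R$. Their lengths $|I_k|$ form a stationary ergodic sequence, whose mean is $\cR$ by \eqref{slope}. Let
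\[
a_{i,k}=\sum_{j:\,h_j<h_i}c_{i,j}(h_i-h_j)\,\big|[h_j,h_i)\cap I_k\big| .
\]
Then $a_{i,k}=a_{0,k-i}\circ\tau_i$, so $\sum_ka_{0,k}$ and $\sum_ia_{i,0}$ have the same mean. The first sum is $\sum_jc_{0,j}(h_0-h_j)_+^2$. The second is $|I_0|$, by \eqref{level}. By stationarity and the symmetry of $c$ we conclude that
\[
\E\Big[\sum_jc_{0,j}(h_j-h_0)^2\Big]=2\cR .
\]
Thus $h_{\bbX_t}$ is a martingale with stationary ergodic increments and variance $2\cR t$. It satisfies the invariance principle \cite[Sec.~18]{Bi}. By \eqref{slope}, $|x_k+mh_k/\cR|\leq\eps|h_k|+C(\eps,\om)$ for every $\eps>0$ and all $k$. So $(\bbY_t)$ satisfies the invariance principle with variance $2m^2/\cR$.

\smallskip
\noindent\emph{The case $\cR=\infty$.} Put $\xi=\eta_0\wedge L$ and $\Phi(k)=S_k\xi$. For $k>0$ we have $0\leq\Phi(k)\leq\hat h_0-\hat h_k$. By \eqref{transport} and Lemma~\ref{lem:exact},
\[
\E\Big[\sum_kc_{0,k}\Phi(k)^2\Big]\leq2K\,\E\Big[\sum_{k>0}\hat c_{0,k}(\hat h_0-\hat h_k)\Phi(k)\Big]=2K\,\E[\xi].
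\]
We use the forward--backward decomposition of \cite{LZ}. With $b=\sum_kc_{0,k}\Phi(k)$, the process $\cM_s=\Phi(\bbX_s)-\int_0^sb(\tau_{\bbX_r}\om)\,dr$ is a local martingale. Its quadratic variation at time $t$ has mean at most $2Kt\,\E[\xi]$. Let $\cM^*$ be the same functional of the path reversed at time $t$. It has the same law as $\cM$, and $2\Phi(\bbX_s)=\cM_s-\cM^*_t+\cM^*_{t-s}$. By Doob's inequality, $\sup_{s\leq t}\Phi(\bbX_s)^2$ has annealed mean at most $CKt\,\E[\xi]$, with $C$ universal. Since $\Phi(k)/x_k\to\E[\xi]/m$, the annealed probability of $\{\sup_{s\leq t}|\bbY_s|>\eps\sqrt t\}$ has upper limit at most $CKm^2/(\eps^2\E[\xi])$ as $t\to\infty$. This bound vanishes as $L\to\infty$. \qed

\section{Proof of Proposition \ref{prop:volt}}\label{sec:volt}

In the first two subsections $\la\in(0,1)$ is fixed, $h$ is any voltage, and $H(t)=\mu_t(h)$.

\subsection{Upper bounds}\label{sub:upper}
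By harmonicity, $h_k$ is the average of $h$ under the probability proportional to $\mu_{x_k}(j)e^{u(E_k,E_j)}$. Therefore
\begin{equation}\label{harnack}
K^{-2}H(x_k)\leq h_k\leq K^2H(x_k),\qquad |h_k-H(x_k)|\leq K^2\mu_{x_k}(|h-H(x_k)|).
\end{equation}
By \eqref{product}, $1=J_k(h)\leq KF(x_k)^2H(x_k)$. So $h>0$, and \eqref{growth} shows that $h_k\to\infty$ as $k\to-\infty$. Hence \eqref{level} holds for all $y>0$. In particular $c_{i,j}|h_i-h_j|\leq1$.

Let $y$ be a median of $h$ under $\mu_t$. By \eqref{product} and \eqref{level},
\[
\tfrac12\,\mu_t\big((h-y)_+\big)\leq\sum_{i,j:\ h_j\leq y<h_i}\mu_t(i)\mu_t(j)(h_i-h_j)\leq\frac K{F(t)^2}.
\]
The second sum in \eqref{level} gives the same bound for $(y-h)_+$. Thus $\mu_t(|h-y|)\leq4K/F(t)^2$, and
\begin{equation}\label{osc}
\mu_t(|h-H(t)|)\leq\frac{8K}{F(t)^2}.
\end{equation}
By \eqref{deriv} this implies $|H'|\leq8K/F^2$, so that $|H(s)-H(t)|\leq4KR(s,t)$. The last bound in (c) follows from \eqref{harnack}, \eqref{osc} and $F(x_k)\geq e^{\la x_k}$. We have proved (c) for $\la>0$. Since $H(x_k)\to0$ as $k\to\infty$, we also get $h_0\leq K^2H(0)\leq4K^3\hat h_0$. Finally, \eqref{product} and \eqref{osc} give
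\begin{equation}\label{cross}
\sum_{i\leq k<j}c_{i,j}|h_i-h_j|\leq8K^2\qquad\text{for all }k.
\end{equation}

\subsection{Lower bound}
We first show that
\begin{equation}\label{monotone}
h_j\leq2K^4h_0\qquad\text{for all }j\geq0 .
\end{equation}
Put $b_j=e^{-(1-\la)x_j}$. Let $k\geq0$, and let $i$ minimize $h$ on $(-\infty,k]$. Harmonicity at $i$ gives $\sum_{j>k}c_{i,j}(h_i-h_j)\geq0$. For $j>k$, $\hat c_{i,j}$ is proportional to $b_j$. As $h_i\leq h_0$, we obtain
\[
\sum_{j>k}b_jh_j\leq K^2h_0\sum_{j>k}b_j .
\]
Let $t\geq0$. The ratio $\mu_t(j)/b_j$ is proportional to $e^{2(x_j\wedge t)}$, so it is nondecreasing in $j$. Hence $\mu_t(j)\one_{j>0}$ is a combination, with nonnegative coefficients, of the sequences $b_j\one_{j>k}$, $k\geq0$. It follows that $\sum_{j>0}\mu_t(j)h_j\leq K^2h_0$. For $j\leq0$ we have $\mu_t(j)\leq\mu_0(j)$, because $F(t)\geq e^{-t}F(0)$. Therefore $H(t)\leq H(0)+K^2h_0\leq2K^2h_0$, and \eqref{harnack} yields \eqref{monotone}.

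Now take $\phi_j=\hat h_{j\vee0}$ in \eqref{sbp}, which is allowed by \eqref{cross}. We get
\[
\hat h_0=\sum_{i<0<j}c_{i,j}(h_i-h_j)(\hat h_0-\hat h_j)+\sum_{0\leq i<j}c_{i,j}(h_i-h_j)(\hat h_i-\hat h_j).
\]
To bound the first sum, use \eqref{product}, and then \eqref{osc} for $\hat h$, where $K=1$. The sum is at most
\[
KF(0)^2H(0)\,\mu_0(|\hat h-\hat h_0|)\leq8KH(0)\leq8K^3h_0 .
\]
For the second sum, integrate \eqref{level} over $y\in(0,2K^4h_0)$ and use \eqref{monotone}. Do the same for $\hat h$ over $(0,\hat h_0)$. This gives
\[
\sum_{0\leq i<j}c_{i,j}(h_i-h_j)^2\leq2K^4h_0,\qquad\sum_{0\leq i<j}c_{i,j}(\hat h_i-\hat h_j)^2\leq K\hat h_0 .
\]
By the Cauchy--Schwarz inequality the second sum is at most $(2K^5h_0\hat h_0)^{1/2}\leq K^5h_0+\hat h_0/2$. Hence $\hat h_0\leq18K^5h_0$.

For each $k$, the function $j\mapsto e^{2\la x_k}h_{j+k}$ is a voltage in $\tau_k\om$. So every voltage satisfies
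\begin{equation}\label{twosided}
\hat h_k/(18K^5)\leq h_k\leq4K^3\hat h_k\qquad\text{for all }k .
\end{equation}

\subsection{Uniqueness, existence and continuity}
Let $h,h'$ be voltages, and let $\beta=\inf_kh_k/h'_k$. If $\beta<1$, then $(h-\beta h')/(1-\beta)$ is a voltage. By \eqref{twosided} it dominates a positive multiple of $h'$, which contradicts the definition of $\beta$. So $h\geq h'$, and by symmetry $h=h'$.

Put $\Delta_{i,j}=\sum_{i\leq l<j}1/c_{l,l+1}$. For all $\la\in[0,1)$ and $i<j$,
\begin{equation}\label{dom}
\Delta_{i,j}\leq K\sum_{i\leq l<j}e^{Z_l-2\la x_l},\qquad c_{i,j}\Delta_{i,j}\leq K^2e^{-(1-\la)(x_j-x_i)}\sum_{i\leq l<j}e^{Z_l}.
\end{equation}
Recall that $Z_l=o(|l|)$. The first bound shows that $\Delta_{k,\infty}\to0$ as $k\to\infty$, locally uniformly in $\la\in(0,1)$. The second bound is summable over $i\leq k<j$ for each $k$, and it is increasing in $\la$.

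Let $\la>0$. In the finite network on $\{-n,\dots,n\}$, send a unit current from $-n$ to $n$, and let $h^{(n)}\geq0$ be the potential that vanishes at $n$. As in \eqref{level}, no edge carries a current larger than one. Hence $|h^{(n)}_i-h^{(n)}_j|\leq\Delta_{i,j}$ and $h^{(n)}_k\leq\Delta_{k,\infty}$. So pointwise subsequential limits exist. By \eqref{dom} and dominated convergence, each of them is a voltage. By uniqueness the whole sequence converges, which also gives measurability.

The voltages obey the same two bounds. If $\la_n\to\la\in(0,1)$, the same argument shows that every subsequential limit of $h^{\la_n}$ is the voltage $h^\la$. This completes the proof of (a).

\subsection{The limit of zero field}
In the network with $\la=0$, let $\mathcal H$ be the set of admissible $h$ such that $h_0=0$ and, for all $k$, $J_k(h)=1$ and $c_{k,k+1}|h_k-h_{k+1}|\leq1$. By \eqref{dom}, every sequence $\la_n\downarrow0$ has a subsequence along which $h^\la-h^\la_0$ converges pointwise to an element of $\mathcal H$. The averages under $\mu_t$ converge too, since $\mu_t(j)\leq Ke^{2|t|}c_{0,j}$. The bounds in (c) pass to the limit. It remains to show that $\mathcal H$ has a.s.\ only one element.

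From now on $\la=0$. Let $w$ be half the difference of two elements of $\mathcal H$. Then $J_k(w)=0$ and $\eps_k:=c_{k,k+1}|w_k-w_{k+1}|\leq1$ for all $k$. Put
\[
\Gamma_k=\sum_{i\leq k<j}c_{i,j}\Big(\sum_{i\leq l<j}|w_l-w_{l+1}|\Big)^2\ \leq\ \bar\Gamma_k:=\sum_{i\leq k<j}c_{i,j}\Delta_{i,j}^2 .
\]
The sequence $(\bar\Gamma_k)$ is finite, stationary and ergodic. So there is a constant $L$ such that $\mathcal G=\{k:\bar\Gamma_k\leq L\}$ is a.s.\ unbounded in both directions. For integers $a<b$, take $\phi_i=w_{(i\vee a)\wedge b}$ in \eqref{sbp}. The right side vanishes, and therefore
\begin{equation}\label{venant}
\sum_{a\leq i<j\leq b}c_{i,j}(w_i-w_j)^2\leq\Gamma_a+\Gamma_b .
\end{equation}
Letting $a\to-\infty$ and $b\to\infty$ in $\mathcal G$, we see that $w$ has finite energy. As $c_{k,k+1}\leq K$, it follows that $\eps_k\to0$ as $|k|\to\infty$. For $b\in\mathcal G$ and $n<b$,
\[
\Gamma_b\leq L\sup_{k>n}\eps_k^2+\sum_{i\leq n,\ j>b}c_{i,j}\Delta_{i,j}^2 .
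\]
The last sum is a tail of the series $\bar\Gamma_n$. Hence $\Gamma_b\to0$ as $b\to\infty$ in $\mathcal G$. In the same way $\Gamma_a\to0$ as $a\to-\infty$ in $\mathcal G$. By \eqref{venant}, $w$ is constant, and so $w=0$. \qed

\section{Proof of Theorem \ref{thm:cont}}\label{sec:cont}

Assume (B). Fix $\la_*\in[1/2,1)$ and restrict to $\la\leq\la_*$. From now on $C$ and $c$ denote positive constants that do not depend on $\la$ and may change from line to line. Put
\[
N=\sum_{j\leq0}e^{(1-\la_*)x_j}+\sum_{j\geq1}e^{-(1-\la_*)(x_j-x_1)},\qquad V_\la=\la\sum_{k\geq0}e^{-\la x_k+Z_k}.
\]
Note that $N$ does not depend on $Z_0$. From the definitions, \eqref{explicit} and $\pi\geq e^{-Z_0}/K$ we have
\begin{equation}\label{Nbounds}
\begin{gathered}
\sigma_\la\leq N,\qquad\sigma_\la\circ\tau_1\leq N,\qquad\pi^\la\leq KN,\qquad\pi^\la/\pi\leq1+K^2Ne^{\la Z_0},\\
\eta_\la\leq e^{(1-\la)Z_0},\qquad\la q_\la\leq Ce^{-\la Z_0}V_\la .
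\end{gathered}
\end{equation}
In the hard-core case, a series like $V_\la$ is used to bound the density in \cite[Sec.~3]{FGS2}.

\begin{Lemma}\label{lem:ui}
For $r\geq1$, $k\geq0$, $l\in\Z$ and $\la\in[0,\la_*]$,
\begin{equation}\label{cond}
\E\big[N^re^{-\la x_k}\mid Z_k,Z_l\big]\leq C_re^{-c\la k}.
\end{equation}
If $\E[e^{pZ_0}]<\infty$ for some $p\geq1$, then for every $r\geq1$ the family $\{N^rV_\la^p:0<\la\leq\la_*\}$ is uniformly integrable.
\end{Lemma}

\begin{proof}
Let $\kappa(s)=1-\delta(1-e^{-sd})$. Applying (B) to one gap at a time, we get for every finite $I\subset\Z$ and $s\geq0$
\begin{equation}\label{laplace}
\E\big[e^{-s\sum_{i\in I}Z_i}\mid Z_j,\ j\notin I\big]\leq\kappa(s)^{|I|}.
\end{equation}
Condition on $Z_k$ and $Z_l$. A term of $N$ that involves $n$ gaps has conditional $L^{2r}$ norm at most $\kappa(1-\la_*)^{(n-2)/(2r)}$. By Minkowski's inequality, the conditional mean of $N^{2r}$ is bounded by a constant. The conditional mean of $e^{-2\la x_k}$ is at most $\kappa(2\la)^{k-1}\leq Ce^{-c\la k}$. The Cauchy--Schwarz inequality gives \eqref{cond}.

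By \eqref{cond} and Minkowski's inequality, for $a\geq1$ and $\psi\geq0$,
\[
\Big\|N^{r}\la\sum_{k\geq0}e^{-\la x_k}\psi(Z_k)\Big\|_{L^a(\P)}\leq C_{a,r}\|\psi(Z_0)\|_{L^a(\P)} .
\]
Use this with $\psi(z)=e^z\one_{z\leq L}$ and $a=2p$, and then with $\psi(z)=e^z\one_{z>L}$ and $a=p$. It shows that $N^rV_\la$ is the sum of a term bounded in $L^{2p}$ and a term whose $L^p$ norm tends to zero as $L\to\infty$, uniformly in $\la$. So $(N^rV_\la)^p$ is uniformly integrable, and it dominates $N^rV_\la^p$.
\end{proof}

\subsection{Proof of (i)}
Let $\la_0\in\Lambda$. For $\la\in[\la_0,\la_*]$, both $q_\la$ and $\pi^\la q_\la$ are bounded by
\[
CN\sum_{k\geq0}e^{-\la_0x_k+(1-\la_0)Z_k},
\]
which is integrable by \eqref{cond}. Positivity and continuity on $\Lambda$ follow from Theorem~\ref{thm:density}(iii) and dominated convergence.

By \eqref{cond} and Jensen's inequality, $\E[N^{-2}\mid Z_0]\geq c$. So \eqref{explicit} gives, for $\la\in[0,\la_*]$,
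\[
c\,\E\big[(1-e^{-2Z_0})e^{(1-\la)Z_0}\big]\leq\E[\eta_\la]\leq\E\big[e^{(1-\la)Z_0}\big].
\]
Since $\hat q_\la\geq\eta_\la$, we get $v_{\bbY}=0$ outside $\Lambda$. Taking $\la=0$ and noting that $\E[\pi]\leq K\E[N]<\infty$, we get the criterion for positive diffusivity. Continuity at $0$ holds because $\E[q_\la]$ and $\E[\pi^\la q_\la]$ tend to infinity as $\la\downarrow0$, by Theorem~\ref{thm:density}(ii) and Fatou's lemma.

\subsection{Proof of (ii)}
Here $\alpha\in(0,\infty)$. By Theorem~\ref{thm:density}(ii), \eqref{Nbounds}, Lemma~\ref{lem:ui} and Vitali's theorem,
\begin{equation}\label{Lp}
\lim_{\la\downarrow0}\E\big[N|\la q_\la-\alpha|^p\big]=0,\qquad z_\la:=\la\E[\pi^\la q_\la]\xrightarrow{\la\downarrow0}\alpha\E[\pi].
\end{equation}
Thus $z_\la$ extends to a positive continuous function on $[0,\la_*]$. The density
\begin{equation}\label{rho}
\frac{d\Q_\la}{d\Q_0}=\frac{\E[\pi]}{z_\la}\,\la U_\la,\qquad U_\la:=\frac{\pi^\la}{\pi}q_\la,
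\end{equation}
is a.s.\ continuous in $\la$, and it tends to $1$ as $\la\downarrow0$. By \eqref{Nbounds}, $\pi(d\Q_\la/d\Q_0)^p\leq CN^{p+1}V_\la^p$. Lemma~\ref{lem:ui} and Vitali's theorem conclude the proof. \qed

\section{Proof of Theorem \ref{thm:lr}}\label{sec:lr}

We keep the notation of Section~\ref{sec:cont}, with $\la_*=1/2$ and $\la\leq1/8$. Let $f=\nabla^*w$ with $w\in L^{p'}(M)$. Then $\Q_0[f]=0$. Whenever $U_\la\in L^p(\Q_0)$, we have $f\in L^1(\Q_\la)$, and \eqref{dual} and \eqref{rho} give
\begin{equation}\label{quotient}
\frac{\Q_\la[f]-\Q_0[f]}\la=\frac{\E[\pi]}{z_\la}\,M[w\,\nabla U_\la].
\end{equation}
So we need to study the antisymmetric form $\nabla U_\la$. Put $W_\la=(\pi^\la/\pi-1)q_\la$. For $k>0$, \eqref{covariance} gives
\begin{equation}\label{gradU}
\nabla U_\la(\cdot,k)=(h^\la_k-h^\la_0)+(1-e^{-2\la x_k})\,q_\la\circ\tau_k+\nabla W_\la(\cdot,k).
\end{equation}
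By Proposition~\ref{prop:volt}(c) and \eqref{dom},
\begin{equation}\label{Bbound}
|h^\la_k-h^\la_0|\leq KB(\cdot,k)\quad(k>0),\qquad B(\cdot,k):=\one_{k>0}\sum_{0\leq l<k}e^{Z_l}.
\end{equation}
Let $\zeta(\om,k)=|x_k|e^{|x_k|/8}$. Then $\zeta\circ\iota=\zeta$ and, for $1\leq p\leq2$,
\begin{equation}\label{zeta}
\Big|\frac{\pi^\la}\pi-1\Big|\leq\la\sum_kp_{0,k}\zeta(\cdot,k),\qquad\pi\sum_kp_{0,k}\zeta(\cdot,k)^p\leq CN .
\end{equation}

\subsection{Proof of (i)}
By Theorem~\ref{thm:density}(ii), $W_\la\to\alpha\varphi$ a.s. Together with Proposition~\ref{prop:volt}(b) and antisymmetry, this shows that $M$-a.e.
\begin{equation}\label{limitU}
\nabla U_\la\longrightarrow\alpha(\Psi+\nabla\varphi),\qquad\Psi(\cdot,k):=h^0_k/\alpha+2x_k .
\end{equation}
We claim that the convergence holds in $L^p(M)$. By \eqref{laplace},
\[
M[B^2]\leq C\sum_{k>0}k\sum_{0\leq l<k}\E\big[e^{-x_k+2Z_l}\big]\leq C\,\E[e^{Z_0}]\sum_{k>0}k^2\kappa(1)^{k-1}<\infty .
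\]
So the first term of \eqref{gradU} converges in $L^2(M)$. By \eqref{Lp} and \eqref{zeta}, the form $\la q_\la\zeta$ converges to $\alpha\zeta$ in $L^p(M)$. The second term of \eqref{gradU} is dominated by $2(\la q_\la\zeta)\circ\iota$, and $|W_\la|\leq\sum_kp_{0,k}\la q_\la\zeta(\cdot,k)$. These majorants converge in $L^p$, and the claim follows. By \eqref{quotient} and \eqref{Lp},
\begin{equation}\label{first}
\partial_{\la=0}\Q_\la[f]=M[w(\Psi+\nabla\varphi)].
\end{equation}

It remains to identify the right side. By \eqref{Bbound} and \eqref{zeta}, the antisymmetric forms $h^0_k$ and $x_k$ are in $L^2(M)$, and $\varphi\in L^2(\Q_0)$. Let us check that $\Psi$ is a potential form. We have $\Psi(\cdot,k)=S_k\xi$ with $\xi=h^0_1/\alpha+2Z_0$. Here $|\xi|\leq Ce^{Z_0}$, and $\E[\xi]=-\cR/\alpha+2m=0$ by \eqref{slope}. Let $\tilde w\in L^2(M)$ satisfy $\nabla^*\tilde w=0$. We must show that $M[\tilde w\Psi]=0$, and we may assume that $\tilde w$ is antisymmetric. Then $a_{i,j}=r^0_{i,j}\tilde w(\tau_i\om,j-i)$ is antisymmetric in $i,j$, and $\sum_ja_{i,j}=0$. Since $M[|\tilde w|B]<\infty$, \eqref{transport} shows that $e^{Z_0}\sum_{i\leq0<j}|a_{i,j}|$ is integrable. The current $J=\sum_{i\leq0<j}a_{i,j}$ is therefore well defined and shift invariant, hence constant. Again by \eqref{transport}, $\E[\pi]M[\tilde w\Psi]=2J\,\E[\xi]=0$.

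We may thus replace $w$ by $\chi^f/2$ in \eqref{first}. Harmonicity means that $\nabla^*h^0=0$, so $M[\chi^fh^0]=0$. Since $\chi^f$ is antisymmetric, $M[\chi^f\nabla\varphi]=-2M[\chi^f\varphi]$. This turns \eqref{first} into \eqref{response}.

\subsection{Proof of (ii): sufficiency}
Condition \eqref{sharp} implies $\E[e^{Z_0}]<\infty$. So the previous subsection applies with $p=1$. We expand the square in \eqref{explicit}, and use \eqref{cond} and the independence of the gaps:
\begin{align*}
\la^2\E[Nq_\la^2]&\leq C\la^2\sum_{0\leq l\leq k}\E\big[Ne^{-\la x_k}e^{(1-\la)(Z_k+Z_l)}\big]\\
&\leq C\,\E[e^{Z_0}]^2+C\la\,\E\big[e^{2(1-\la)Z_0}\big].
\end{align*}
This is bounded for small $\la$. By the majorants used above, $U_\la\in L^2(\Q_0)$ and
\[
\|\nabla U_\la\|^2_{L^2(M)}\leq C\,M[B^2]+C\la^2\E[Nq_\la^2]\leq C .
\]
A bounded sequence in $L^2$ that converges a.e.\ converges weakly. Hence \eqref{limitU} holds weakly in $L^2(M)$. This gives \eqref{first}, and then \eqref{response}, for every $w\in L^2(M)$.

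\subsection{Proof of (ii): necessity}
The following lemma requires no exponential moment.

\begin{Lemma}\label{lem:lower}
If the gaps are i.i.d., then for all small $\la$
\[
\la\,\E\big[e^{2(1-\la)Z_0}\big]\leq C\big(1+\|\nabla U_\la\|^2_{L^2(M)}\big).
\]
\end{Lemma}

\begin{proof}
For a constant $L$ and an integer $n\geq1$, let
\[
A=\{Z_0,\,Z_n,\,N,\,N\circ\tau_n\leq L\}\cap\{mn/2\leq x_n\leq2mn\}.
\]
By \eqref{zeta} and $\pi\geq e^{-Z_0}/K$, on $A$ we have $|\pi^\la/\pi-1|\leq C_L\la$, both at $\om$ and at $\tau_n\om$. The constant $C_L$ does not depend on $n$. For $k>n$, let $\om^{(k)}$ be $\om$ with $Z_k$ replaced by $1$, and put
\[
A_k=\{\om^{(k)}\in A,\ N\circ\tau_k\leq L,\ x_k\leq2mk\}.
\]
This event is independent of $Z_k$. Since $N$ is nonincreasing in each gap, $A_k\cap\{Z_k\geq1\}\subset A$. The means of $N(\om^{(k)})$ and $N(\tau_n\om^{(k)})$ are bounded uniformly in $n$ and $k$. By Markov's inequality and the law of large numbers, we can fix first $L$ and then $n$ so that $mn\geq2C_L+2$ and $\P(A_k)\geq1/2$ for all $k>n$.

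On $A$, \eqref{covariance} and \eqref{Bbound} give $q_\la\leq e^{-\la mn}q_\la\circ\tau_n+C$. So, on $A$ and for small $\la$,
\[
\nabla U_\la(\cdot,n)\geq\big(1-C_L\la-(1+C_L\la)e^{-\la mn}\big)q_\la\circ\tau_n-C\geq\la\,q_\la\circ\tau_n-C .
\]
Also $r^0_{0,n}\geq c$ on $A$. Therefore
\[
\la^2\E\big[\one_A(q_\la\circ\tau_n)^2\big]\leq C\big(1+\|\nabla U_\la\|^2_{L^2(M)}\big).
\]
If $n<k\leq1/\la$, then on $A_k\cap\{Z_k\geq1\}$ the term $e^{-2\la(x_k-x_n)}\eta_\la\circ\tau_k$ of the series $\hat q_\la\circ\tau_n$ is at least $ce^{(1-\la)Z_k}$. The square of the series is at least the sum of the squares of its terms. Hence
\[
\E\big[\one_A(q_\la\circ\tau_n)^2\big]\geq c\,(\la^{-1}-n-1)\,\E\big[e^{2(1-\la)Z_0}\one_{Z_0\geq1}\big],
\]
and the lemma follows.
\end{proof}

Suppose that every $f\in H_{-1}$ has a linear response, and let $\la_j\downarrow0$. For large $j$, the map $w\mapsto\Q_{\la_j}[|\nabla^*w|]$ is a seminorm on $L^2(M)$ with values in $[0,\infty]$. It is lower semicontinuous by Fatou's lemma. So either it is bounded on the unit ball, or the set where it is finite is meagre. If the second case occurred for infinitely many $j$, Baire's theorem would provide a $w$ with $\nabla^*w\notin L^1(\Q_{\la_j})$ for infinitely many $j$. This is excluded. Thus, for large $j$, the functionals $w\mapsto\Q_{\la_j}[\nabla^*w]/\la_j$ are continuous. They converge pointwise, so by the Banach--Steinhaus theorem their norms are bounded.

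Apply \eqref{quotient} with $p=1$ and $\la=\la_j$ to the bounded form that equals $\nabla U_\la(\om,k)$ when $U_\la(\om)\vee U_\la(\tau_k\om)\leq L$, and zero otherwise. Letting $L\to\infty$, we obtain
\[
\|\nabla U_{\la_j}\|_{L^2(M)}\leq Cz_{\la_j}<\infty .
\]
By Lemma~\ref{lem:lower} this implies $\E[e^{Z_0}]<\infty$. Then $z_{\la_j}$ is bounded, by \eqref{Lp}. Using the lemma again, we see that $\la_j\E[e^{2(1-\la_j)Z_0}]$ is bounded for large $j$. The sequence $(\la_j)$ was arbitrary, so \eqref{sharp} holds. \qed

\section{Proof of Theorem \ref{thm:er}}\label{sec:er}

\subsection{Proof of (i)}
By Theorem~\ref{thm:density},
\begin{equation}\label{mobility}
\frac{v_{\bbY}(\la)}\la=\frac m{\E[\la q_\la]},\quad D_{\bbY}=\frac m\alpha,\qquad
\frac{v_Y(\la)}\la=\frac m{\E[\la\pi^\la q_\la]},\quad D_Y=\frac m{\alpha\E[\pi]}.
\end{equation}
Moreover $\la q_\la\to\alpha$ and $\la\pi^\la q_\la\to\alpha\pi$ a.s. Fatou's lemma gives the two inequalities.

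If $\E[\eta_0]=\infty$, then $D_{\bbY}=0$. In this case both the Einstein relation and \eqref{crit1} hold, by Fatou's lemma. Let $\E[\eta_0]<\infty$. By Scheff\'e's lemma and Vitali's theorem, $\E[\la q_\la]\to\alpha$ if and only if, along every sequence $\la_j\downarrow0$, the variables $\la_jq_{\la_j}$ are uniformly integrable after finitely many have been discarded. By Theorem~\ref{thm:density}(i), this property holds for $q_\la$ if and only if it holds for $\hat q_\la$. Since $2m\la\hat q_\la\to\E[\eta_0]$ a.s., it is equivalent to \eqref{crit1}. The same argument proves the criterion \eqref{crit2}, because $K^{-1}\leq\pi^\la/(\sigma_\la-1)\leq K$.

\subsection{Proof of (ii)}
If $\E[e^{Z_0}]=\infty$, then $D_{\bbY}=D_Y=0$ by Theorem~\ref{thm:cont}. The velocities are nonnegative, so the claim follows from (i). If $\E[e^{Z_0}]<\infty$, it follows from \eqref{mobility} and from \eqref{Lp} with $p=1$.

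\subsection{Proof of (iii)}
Take $a=1$ for $(\bbY_t)$ and $a=2$ for $(Y_n)$. Take $s_n=n^2$ for the first claim and $s_n=pn$ for the second. A \emph{block of type} $n\geq1$ is the following string of gaps:
\begin{itemize}
\item a cluster of $\lceil e^{s_n}\rceil$ equal gaps, of total length $1$;
\item then $s_n$ gaps of length $1$;
\item then one gap of length $n$.
\end{itemize}
Concatenate i.i.d.\ blocks $(\mathcal B_b)_{b\in\Z}$, giving type $n$ a probability proportional to $n^{-2}e^{-as_n}$. We identify a block with the set of indices of its gaps. Then $|\mathcal B_0|^a$ has finite mean. Let $\P$ be the stationary version of this sequence, so that $\E[f]$ is proportional to the mean of $\sum_{i\in\mathcal B_0}f\circ\tau_i$. It is a factor of a tower over a Bernoulli shift, hence ergodic. We add i.i.d.\ marks independent of the gaps, and we allow any $u$.

For every $r>0$,
\[
\E[e^{rZ_0}]\leq C_r\sum_nn^{-2}e^{-s_n}(e^{s_n}+e^{rn}).
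\]
This gives the stated exponential moments. In particular $\E[\eta_0]\leq\E[e^{Z_0}]<\infty$, so $D_{\bbY}>0$. Every block has length at least one, whence
\[
\sum_{i\in\mathcal B_0}\pi\circ\tau_i\leq K\sum_b|\mathcal B_0|\,|\mathcal B_b|\,e^{1-|b|}.
\]
For $a=2$ this yields $\E[\pi]<\infty$, and so $D_Y>0$.

Let $y<y'$ be the endpoints of the block $\mathcal B_0$ on the line. For large $L$ the event
\[
\sum_{x_j<y}e^{-(y-x_j)/2}+\sum_{x_j\geq y'}e^{-(x_j-y')/2}\leq L
\]
has positive probability, and it is independent of the type $n$ of $\mathcal B_0$. Assume that it occurs, and let $\la\in(0,1/2]$. Seen from either end of the last gap of $\mathcal B_0$, the cluster contributes at most $\lceil e^{s_n}\rceil e^{-s_n}\leq2$ to $\sigma_\la$. So $\sigma_\la\leq L+4$ at both ends. By \eqref{explicit}, every index $i$ of the cluster satisfies
\[
q_\la\circ\tau_i\geq c\,e^{(1-\la)n-2\la s_n},\qquad\pi^\la\circ\tau_i\geq c\,e^{s_n}.
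\]
We sum over the cluster and average over the type. For the walk under consideration, Theorem~\ref{thm:density}(iii) gives
\[
\frac1{v(\la)}\geq c\sum_{n\geq1}n^{-2}e^{(1-\la)n-2\la s_n}.
\]
If $s_n=n^2$, the term $n=\lfloor1/(8\la)\rfloor$ shows that $v(\la)\leq e^{-c/\la}$ for small $\la$. If $s_n=pn$, the series diverges for $\la<1/(2p+1)$. \qed

\appendix

\section{Ergodic theorems}\label{app}

The following is an Abel-summation version of Maker's theorem \cite{Ma}.

\begin{Lemma}\label{lem:abel}
Let $\xi_\la$ be jointly measurable in $(\la,\om)$. Suppose that a.s.\ $\xi_\la\to\xi_0$ as $\la\downarrow0$, and that $\sup_\la|\xi_\la|$ is bounded by an integrable function. If a.s.\ $y_k/k\to a\in(0,\infty)$, then a.s.
\[
\lim_{\la\downarrow0}\la\sum_{k\geq0}e^{-\la y_k}\,\xi_\la\circ\tau_k=\frac{\E[\xi_0]}a .
\]
\end{Lemma}

\begin{proof}
Suppose first that $\xi_\la=\xi\geq0$ does not depend on $\la$. For $y_k=ak$ the claim follows from Birkhoff's theorem, because Ces\`aro convergence implies Abel convergence. A general $y_k$ eventually lies between $(a-\eps)k$ and $(a+\eps)k$, and finitely many terms do not affect the limit. In the general case, apply this to the positive and negative parts of $\xi_0$ and to $\sup_{\la\leq1/n}|\xi_\la-\xi_0|$. The last function is measurable for the completion of $\P$, and its mean tends to zero as $n\to\infty$.
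\end{proof}

In Section~\ref{sec:density} we also used the following facts from \cite[Sec.~1.1 and 2.2]{Aa}. Let $\theta$ preserve a $\sigma$-finite measure. If $\sum_n|g|\circ\theta^n=\infty$ a.e.\ for some integrable $g$, then $\theta$ is conservative. In that case $\liminf_n|f\circ\theta^n-f|=0$ a.e.\ for every measurable real function $f$. If $\theta$ is also ergodic, and $f$ and $f_0>0$ are integrable, then a.e.
\[
\sum_{l\geq0}f_0\circ\theta^l=\infty\qquad\text{and}\qquad\frac{\sum_{l<n}f\circ\theta^l}{\sum_{l<n}f_0\circ\theta^l}\longrightarrow\frac{\int f}{\int f_0}.
\]
The last statement is Hopf's ratio theorem.

\begin{thebibliography}{99}

\bibitem{Aa} J.~Aaronson, \emph{An introduction to infinite ergodic theory}. Amer. Math. Soc., 1997.

\bibitem{AHL} V.~Ambegaokar, B.I.~Halperin, J.S.~Langer, \emph{Hopping conductivity in disordered systems}. Phys. Rev. B {\bf4} (1971), 2612--2620.

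\bibitem{Bi} P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed. Wiley, 1999.

\bibitem{BX} A.~Bou-Rabee, R.~Xu, \emph{Quantitative Einstein relation for reversible diffusions in a random environment}. arXiv:2605.26082.

\bibitem{CF} P.~Caputo, A.~Faggionato, \emph{Diffusivity in one-dimensional generalized Mott variable-range hopping models}. Ann. Appl. Probab. {\bf19} (2009), 1459--1494.

\bibitem{CP} F.~Comets, S.~Popov, \emph{Ballistic regime for random walks in random environment with unbounded jumps and Knudsen billiards}. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf48} (2012), 721--744.

\bibitem{CFJ} D.A.~Croydon, R.~Fukushima, S.~Junk, \emph{Anomalous scaling regime for one-dimensional Mott variable-range hopping}. arXiv:2010.01779.

\bibitem{FGS1} A.~Faggionato, N.~Gantert, M.~Salvi, \emph{The velocity of 1d Mott variable-range hopping with external field}. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf54} (2018), 1165--1203. arXiv:1605.03445.

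\bibitem{FGS2} A.~Faggionato, N.~Gantert, M.~Salvi, \emph{Einstein relation and linear response in one-dimensional Mott variable-range hopping}. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf55} (2019), 1477--1508. arXiv:1708.09610.

\bibitem{FS} A.~Faggionato, M.~Salvi, \emph{Regularity of biased 1D random walks in random environment}. arXiv:1802.07874.

\bibitem{GGN} N.~Gantert, X.~Guo, J.~Nagel, \emph{Einstein relation and steady states for the random conductance model}. Ann. Probab. {\bf45} (2017), 2533--2567.

\bibitem{GMP} N.~Gantert, P.~Mathieu, A.~Piatnitski, \emph{Einstein relation for reversible diffusions in a random environment}. Comm. Pure Appl. Math. {\bf65} (2012), 187--228.

\bibitem{KV} C.~Kipnis, S.R.S.~Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}. Comm. Math. Phys. {\bf104} (1986), 1--19.

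\bibitem{Ko} S.M.~Kozlov, \emph{The method of averaging and walks in inhomogeneous environments}. Russian Math. Surveys {\bf40} (1985), 73--145.

\bibitem{LD} H.-C.~Lam, J.~Depauw, \emph{Einstein relation for reversible random walks in random environment on $\Z$}. Stochastic Process. Appl. {\bf126} (2016), 983--996.

\bibitem{LR} J.L.~Lebowitz, H.~Rost, \emph{The Einstein relation for the displacement of a test particle in a random environment}. Stochastic Process. Appl. {\bf54} (1994), 183--196.

\bibitem{LP} R.~Lyons, Y.~Peres, \emph{Probability on trees and networks}. Cambridge Univ. Press, 2016.

\bibitem{LZ} T.J.~Lyons, W.~Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}. Ast\'erisque {\bf157--158} (1988), 249--271.

\bibitem{Ma} P.T.~Maker, \emph{The ergodic theorem for a sequence of functions}. Duke Math. J. {\bf6} (1940), 27--30.

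\bibitem{MP} P.~Mathieu, A.~Piatnitski, \emph{Steady states, fluctuation--dissipation theorems and homogenization for reversible diffusions in a random environment}. Arch. Ration. Mech. Anal. {\bf230} (2018), 277--320.

\end{thebibliography}

\end{document}
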